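\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{con}[theorem]{Conjecture}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\iso}{\operatorname{Iso}}
\newcommand{\codeg}{\operatorname{codeg}}
\newcommand{\cc}{\mathfrak{c}}

\title{Every Graph Is Reconstructible from Its Token Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-token graph $F_k(G)$ has the $k$-subsets of $V(G)$ as vertices, with an edge between two sets that differ by an edge of $G$. We prove that $F_k(G)\simeq F_k(H)$ implies $G\simeq H$, for all graphs and every number of tokens. This settles a conjecture of Fabila-Monroy, Flores-Pe\~naloza, Huemer, Hurtado, Urrutia and Wood. When $G$ is connected and $2\le k\le |G|-2$, we recover $G$ and an explicit isomorphism in polynomial time from an unlabeled copy of $F_k(G)$. When moreover $3\le k\le |G|-3$, we show that every automorphism of $F_k(G)$ is composed of automorphisms of $G$, complementation, and flips at twin cuts.
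\end{abstract}

\tableofcontents

\section{Introduction}

Fix a graph $G$ with $n$ vertices and an integer $1\le k\le n-1$. Put $k$ identical tokens on distinct vertices of $G$, and let one token at a time travel along an edge to a free vertex. The positions and moves of this game form the \emph{$k$-token graph} $F_k(G)$. Formally, its vertices are the $k$-subsets of $V(G)$, and $A$ is adjacent to $B$ when $A\triangle B\in E(G)$. These graphs are also known as symmetric powers~\cite{sym} and, for $k=2$, as double vertex graphs~\cite{double}. Our terminology comes from~\cite{token}, where the following was proposed.

\begin{con}\label{con}
If $F_k(G)\simeq F_k(H)$ for some $k$, then $G\simeq H$.
\end{con}

Jacob, Goddard and Laskar~\cite{jacob} had asked this for $k=2$, and had answered it for cubic graphs and for regular graphs without $4$-cycles. Fabila-Monroy and Trujillo-Negrete~\cite{FT} proved the conjecture for graphs with no induced $C_4$ and no induced diamond ($K_4$ minus an edge). For the connected graphs of that class they gave a polynomial time reconstruction algorithm and determined $\aut(F_k(G))$. Recently, Luo~\cite{luo} proved the conjecture for almost all graphs. Luo and Hu~\cite{LH} proved it for $k=2$, and described all isomorphisms between $2$-token graphs of connected graphs of order at least five. To our knowledge the conjecture was open for each $k\ge 3$.

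The difficulty is that a $4$-cycle of $F_k(G)$ can arise in several ways, and that isomorphisms can confuse them. Two sources of such isomorphisms are known. One is the exchange of coordinates between two tokens on a Cartesian product~\cite{zhang}. The other is the family of \emph{flips} defined below, which appear for $K_{2,m}$ in~\cite{bip} and in general in~\cite{cuts}. Fabila-Monroy, G\'omez-Galicia and Trujillo-Negrete~\cite{twist} showed that flips account for one kind of confusion between $4$-cycles. We show that, with at least three tokens and three free vertices, they account for everything.

\subsection{Notation}

Graphs are finite and simple. We write $|G|$ and $\|G\|$ for the order and size of $G$, $u\sim v$ for adjacency, and $\codeg(u,v)$ for the number of common neighbors of $u$ and $v$. We abbreviate $S\cup\{v\}$ and $S\setminus\{v\}$ to $S+v$ and $S-v$. An isomorphism $f\in\iso(G,H)$ induces $\iota(f)\in\iso(F_k(G),F_k(H))$, given by $A\mapsto f(A)$. Complementation is an isomorphism $\cc\colon F_k(G)\to F_{n-k}(G)$. A connected graph of order at least two is \emph{prime} if it is not a Cartesian product of two smaller graphs. We rely on the following results.
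\begin{itemize}
\item For $1\le j<|D|$, the graph $F_j(D)$ is connected if and only if $D$ is~\cite{token}.
\item If $G$ and $H$ are connected and of order at least five, every isomorphism between their line graphs is induced by an isomorphism from $G$ to $H$~\cite{whitney}. Such a graph can be computed in polynomial time from its line graph, together with the correspondence of edges~\cite{lehot,rous}.
\item A connected graph is a Cartesian product of primes in a unique way, up to order and isomorphism~\cite{sabidussi,vizing}.
\end{itemize}

\subsection{Main results}

\begin{theorem}\label{thm:all}
Let $k\ge1$ and let $G$ and $H$ be graphs with more than $k$ vertices. If $F_k(G)\simeq F_k(H)$, then $G\simeq H$.
\end{theorem}

For connected graphs, $k$ need not be known. Call $(G,k)$ \emph{proper} if $G$ is connected and $2\le k\le |G|-2$. The values $1$ and $|G|-1$ must be left out because every graph is its own $1$-token graph. A \emph{reconstruction} of a graph $F$ is a triple $(G,k,\varphi)$ with $(G,k)$ proper and $\varphi\in\iso(F,F_k(G))$.

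\begin{theorem}\label{thm:alg}
Given only a graph $F$ that has a reconstruction, we can compute one in polynomial time. If $(G,k,\varphi)$ and $(H,l,\psi)$ are reconstructions of $F$, then $G\simeq H$ and $l\in\{k,|G|-k\}$.
\end{theorem}

Such an algorithm for disconnected graphs would put Graph Isomorphism in P (Proposition~\ref{prop:GI}).

Distinct vertices $x,y$ are \emph{twins} if $N(x)-y=N(y)-x$. They form a \emph{twin cut} if in addition $G-x-y$ is disconnected. Let $x,y$ be twins and let $K$ be a component of $F_{k-1}(G-x-y)$. The \emph{flip} of $K$ at $\{x,y\}$ exchanges $S+x$ with $S+y$ for each $S\in K$, and fixes the other vertices of $F_k(G)$.

\begin{theorem}\label{thm:iso}
Let $(G,k)$ and $(H,l)$ be proper, with $n=|G|\ge5$. Suppose that $3\le k\le n-3$, or that some edge of $G$ lies on no induced $4$-cycle. Then every isomorphism from $F_k(G)$ to $F_l(H)$ equals
\[\iota(f)\circ\rho\quad\text{or}\quad \cc\circ\iota(f)\circ\rho,\]
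where $f\in\iso(G,H)$ and $\rho$ is a product of flips.
\end{theorem}

The hypothesis only excludes cases with $k\in\{2,n-2\}$. There coordinate exchanges can occur, and the classification is given in~\cite{LH}. Following~\cite{FT}, $F_k(G)$ is \emph{uniquely reconstructible} if each of its automorphisms has the form $\iota(f)$ or $\cc\circ\iota(f)$.

\begin{cor}\label{cor:aut}
Let $G$ and $k$ be as in Theorem~\ref{thm:iso}. Let $c_{xy}$ be the number of components of $F_{k-1}(G-x-y)$. Put $\varepsilon=2$ if $k=n/2$, and $\varepsilon=1$ otherwise. Then
\[|\aut(F_k(G))|=\varepsilon\,|\aut(G)|\prod_{\text{twin cuts }\{x,y\}}2^{\,c_{xy}-1}.\]
In particular, $F_k(G)$ is uniquely reconstructible if and only if $G$ has no twin cut.
\end{cor}

A graph with no induced $C_4$ or diamond has no twin cut, so for $n\ge5$ this contains the uniqueness theorem of~\cite{FT}.

\subsection*{Roadmap}

The plan is to decide, for every two incident edges of $F$, whether they come from incident or from disjoint edges of $G$. Section~\ref{sec:cycles} describes the $4$-cycles that make this ambiguous. Sections~\ref{sec:cross}, \ref{sec:twins} and~\ref{sec:thin} remove the ambiguities in turn for $3\le k\le n-3$. Section~\ref{sec:rec} recovers $G$ from this information, and Section~\ref{sec:two} supplies the extra argument for two tokens. Section~\ref{sec:proofs} proves the results on connected graphs, and Section~\ref{sec:disc} proves Theorem~\ref{thm:all}.

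\section{Common Neighbors and $4$-cycles of $F_k(G)$}\label{sec:cycles}

In Sections~\ref{sec:cycles}--\ref{sec:two}, $(G,k,\varphi)$ is a reconstruction of $F$ and $n=|G|\ge5$. We name the vertices of $F$ by their images under $\varphi$ and call them \emph{configurations}. Our procedures see only $F$. Hence their output is valid for all reconstructions that satisfy the stated hypotheses; this is how uniqueness will follow.

The elements of a configuration $A$ are its \emph{tokens}, and the other vertices of $G$ are its \emph{holes}. An edge from $A$ to $A-u+v$ is the \emph{move} $u\to v$, and its \emph{label} is $uv\in E(G)$. Put $d(P,Q)=|P\setminus Q|$. When $d(P,Q)=1$, we call $P\triangle Q$ the \emph{difference} of $P$ and $Q$. Replacing $\varphi$ by $\cc\circ\varphi$ exchanges tokens and holes, and preserves $d$ and the labels. We refer to this as \emph{duality}.

Let $I(P,Q)$ be the set of common neighbors of $P$ and $Q$ in $F$, and let $\mu(P,Q)=|I(P,Q)|$. The next lemma also appears in~\cite[Lemma~5]{twist}.

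\begin{lemma}\label{lem:cn}
\begin{itemize}
\item[(a)] Let $P=S+b$ and $Q=S+b'$. Then $I(P,Q)$ has one member for each common neighbor $c$ of $b$ and $b'$. It is $S+c$ if $c\notin S$, and $S-c+b+b'$ if $c\in S$.
\item[(b)] Let $d(P,Q)=2$, with $P=T+p_1+p_2$ and $Q=T+q_1+q_2$. Then $I(P,Q)$ has two members for each perfect matching of $G$ between $\{p_1,p_2\}$ and $\{q_1,q_2\}$. The matching $\{p_1q_1,p_2q_2\}$ gives $T+q_1+p_2$ and $T+p_1+q_2$.
\item[(c)] If $d(P,Q)\ge3$, then $I(P,Q)=\emptyset$.
\end{itemize}
\end{lemma}
\begin{proof}
For $M\in I(P,Q)$, the labels of $PM$ and $MQ$ have symmetric difference $P\triangle Q$. So they form a path in (a), form a matching in (b), and cannot exist in (c). The positions of the tokens dictate in which orders the two moves can be made.
\end{proof}

An \emph{angle} is a path $PAQ$ of $F$. It is \emph{loose} if its two labels are disjoint, that is, if $d(P,Q)=2$. Otherwise it is \emph{tight}. This is the \emph{type} of the angle. A tight angle is a \emph{token angle} or a \emph{hole angle} according as the common end of its labels is a token or a hole of $A$.

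A \emph{crossing} is a pair $\{P,Q\}$ with $d(P,Q)=2$ and $\mu(P,Q)=4$. In the notation of Lemma~\ref{lem:cn}(b), all four edges $p_iq_j$ are then present, and $I(P,Q)$ consists of the configurations $M_{ij}=T+p_i+q_j$. The \emph{sides} of the crossing are $\{p_1,p_2\}$ and $\{q_1,q_2\}$. The set $I(P,Q)$ splits into two pairs in three ways, which we call its \emph{matchings}.
\begin{itemize}
\item For each side $\{x,y\}$ there is a matching whose pairs have difference $\{x,y\}$. These pairs have $\mu=\codeg(x,y)$, and they are adjacent exactly when $x\sim y$.
\item The \emph{opposite} matching consists of the \emph{opposite pairs} $\{M_{11},M_{22}\}$ and $\{M_{12},M_{21}\}$, which have $d=2$. They have $\mu=4$ if both sides are edges of $G$, and $\mu=2$ otherwise.
\end{itemize}

A \emph{parallelogram} is a $4$-cycle of $F$ obtained by moving two tokens along two disjoint edges. Each loose angle lies in exactly one. A \emph{token ring} is a cycle of $F$ obtained by moving one token around a cycle of $G$, and a \emph{hole ring} is its dual. A $4$-cycle of $F$ is \emph{mixed} if one diagonal is a crossing and the other has $d=1$. The following is a form of~\cite[Proposition~4.1]{FT}.

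\begin{lemma}\label{lem:four}
Every $4$-cycle of $F$ is a parallelogram, a ring, or mixed.
\end{lemma}
\begin{proof}
Let the cycle be $PAQB$. If both diagonals have $d=2$, the labels of $PA$ and $PB$ partition $P\triangle Q$, and we have a parallelogram. Otherwise say $P=S+b$ and $Q=S+b'$, and let $A,B$ correspond to $c,c'$ in Lemma~\ref{lem:cn}(a). If neither or both of $c,c'$ lie in $S$, we have a ring. If exactly one does, then $\{A,B\}$ is a crossing with sides $\{b,b'\}$ and $\{c,c'\}$.
\end{proof}

A \emph{thin square} is an induced $4$-cycle of $F$ whose two diagonals have $\mu=2$. It is not mixed, so its four angles have the same type, and we call the square loose or tight accordingly. By Lemma~\ref{lem:cn}:
\begin{itemize}
\item the loose thin squares are the parallelograms on edges $e,f$ such that $G$ has no perfect matching between $e$ and $f$;
\item the tight thin squares are the rings around \emph{thin cycles}, by which we mean induced $4$-cycles of $G$ whose two diagonals have codegree two.
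\end{itemize}

Consider a token ring around a cycle $C$, and let $S$ be the set of the other $k-1\ge1$ tokens. A move of $S$ inside $G-C$ yields another ring around $C$, joined to the first by parallelograms. We call this \emph{sliding}. Since $G$ is connected, we can always slide until some token of $S$ has a neighbor in $C$.

\section{Recognizing the Crossings}\label{sec:cross}

A \emph{candidate} is a pair of distinct nonadjacent configurations with $\mu=4$. For a candidate $\{P,Q\}$, let $\Gamma(P,Q)$ be the graph on $I(P,Q)$ whose edges are the candidates contained in that set.

A candidate that is not a crossing has the form $\{S+b,S+b'\}$, where $b\not\sim b'$ and $b,b'$ have exactly four common neighbors $c_1,\dots,c_4$. Its \emph{weight} $w$ is the number of $c_i$ in $S$. Let $M_i$ be the common neighbor corresponding to $c_i$. If exactly one of $c_i,c_j$ lies in $S$, then $\{M_i,M_j\}$ is a crossing. Otherwise $M_i$ and $M_j$ have difference $\{c_i,c_j\}$. In particular, $\Gamma$ contains $K_{w,4-w}$.

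Consider the following conditions on a candidate $\{P,Q\}$.
\begin{itemize}
\item[(X1)] $\Gamma(P,Q)$ has no vertex of degree three.
\item[(X2)] Suppose that $\Gamma(P,Q)$ is a $4$-cycle and that one of its edges $\{M,M'\}$ satisfies (X1). Then $\Gamma(M,M')$ is a $4$-cycle, and $I(M,M')\setminus\{P,Q\}$ is a candidate satisfying (X1).
\item[(X3)] Suppose that $R\notin I(P,Q)$ is a neighbor of $Q$, and that $\mu(R,M)=2$ for all $M\in I(P,Q)$. Then for some such $M$, the vertex $N$ with $I(R,M)=\{Q,N\}$ has $\mu(N,P)\ge2$. The same holds with $P$ and $Q$ exchanged.
\end{itemize}
Two candidates $\{P,Q\}$ and $\{P',Q'\}$ are \emph{linked} if $P\sim P'$, $Q\sim Q'$, $P\not\sim Q'$ and $Q\not\sim P'$.

\begin{lemma}\label{lem:X}
A crossing satisfies (X1)--(X3), and every candidate linked to it is a crossing.
\end{lemma}
\begin{proof}
Use the notation of Section~\ref{sec:cycles} and put $U=\{p_1,p_2,q_1,q_2\}$. The graph $\Gamma(P,Q)$ is a union of matchings. If it contains the opposite one, then both sides are edges and it contains no other. This gives (X1).

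In (X2) it follows that $d(M,M')=1$. Since $P,Q\in I(M,M')$ form a crossing, $\{M,M'\}$ has weight $1$, $2$ or $3$. By (X1) the weight is $2$ and $\Gamma(M,M')=K_{2,2}$. As $P$ and $Q$ lie in different parts, so do the other two vertices, which therefore form a crossing.

In (X3), the label of $QR$ has at most one end in $U$. If it has none, apply the same move to any $M$ and to $P$, obtaining $N$ and $P^*$. Then $M,P^*\in I(N,P)$. Otherwise, by duality and symmetry, $R=T+y+q_2$ with $y\notin T\cup U$. Take $M=M_{11}$. Then $N=T+y+p_1$ and
\[\mu(N,P)=\codeg(y,p_2)=\mu(R,M_{22})=2.\]

Finally, suppose that a linked candidate has $d(P',Q')=1$. Then $d(P',Q)\le2$ and $P'\notin I(P,Q)$, so the label of $PP'$ has exactly one end in $U$. By duality and symmetry, $P'=T+p_1+y$ with $y\notin T\cup U$. We have $d(Q',P')=d(Q',Q)=1$ and $Q'\notin I(P,Q)$, so $Q'=T+y+q_j$ for some $j$. But then $P'\sim Q'$, a contradiction.
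\end{proof}

\begin{prop}\label{prop:cross}
A candidate is a crossing if and only if every candidate reachable from it by zero or more links satisfies (X1)--(X3). Hence the crossings can be computed in polynomial time.
\end{prop}
\begin{proof}
One direction is Lemma~\ref{lem:X}. For the other, suppose that the condition holds for $P=S+b$ and $Q=S+b'$. A move of $S$ inside $G-b-b'$ gives a linked candidate, so (X1)--(X3) persist under such moves. By (X1), the weight is never $1$ or $3$.

Suppose that the weight is $2$, with $c_1,c_2\in S$. Then $\Gamma(P,Q)=K_{2,2}$ by (X1). Its edges are crossings, so they satisfy (X1). By (X2), $\Gamma(M_2,M_3)$ is a $4$-cycle. Hence the side $\{c_2,c_3\}$ of this crossing is a nonadjacent pair of codegree four. Now
\[I(M_1,M_3)\setminus\{P,Q\}=\{S'+b,S'+b'\},\qquad S'=S-c_1+c_3.\]
This candidate has weight $2$, with $c_2,c_3\in S'$. Its graph $\Gamma$ contains $K_{2,2}$ and also the pair with difference $\{c_2,c_3\}$. So it violates (X1), contrary to (X2).

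A move changes the weight by at most one, so by duality we may assume that the weight is always $0$. Then no component of $G-b-b'$ contains both a token of $S$ and some $c_i$. Since $S\ne\emptyset$ and $G$ is connected, after some moves a token $s\in S$ is adjacent to $b$ or $b'$, say to $b$. It is not one of the $c_i$, so $s\not\sim b'$. Thus $b$ is the only common neighbor of $s$ and $c_i$.

Let $R=S-s+b+b'$, a neighbor of $Q$ outside $I(P,Q)$. By Lemma~\ref{lem:cn}(b), $I(R,M_i)=\{Q,N_i\}$ with $N_i=S-s+b+c_i$. But $\mu(N_i,P)=\codeg(s,c_i)=1$ for all $i$, contrary to (X3).
\end{proof}

\section{Twins and Opposite Pairs}\label{sec:twins}

We next look for the opposite matching of each crossing. It is determined only up to flips. This was proved for isomorphisms in~\cite{twist}; we give an algorithmic version. The auxiliary $4$-cycle in (E2) also occurs in that paper.

Fix a crossing $\{P,Q\}$, and call a configuration \emph{outer} if it is not in $W=\{P,Q\}\cup I(P,Q)$. A matching of $I(P,Q)$ is \emph{eligible} if each of its pairs $\{M,M'\}$ satisfies the following.
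\begin{itemize}
\item[(E1)] $M$ and $M'$ are nonadjacent and have no outer common neighbor.
\item[(E2)] Suppose that $R$ is an outer neighbor of $P$ or $Q$, and that both $I(R,M)$ and $I(R,M')$ contain outer vertices. Then there is a $4$-cycle $RNR'N'$ of outer vertices such that $N\sim M$, $N'\sim M'$, and $R'$ is adjacent to $P$ or $Q$.
\end{itemize}

\begin{lemma}\label{lem:elig}
\begin{itemize}
\item[(a)] The opposite matching is eligible.
\item[(b)] Let the sides be $\{x,y\}$ and $\{z_1,z_2\}$. If the matching with difference $\{z_1,z_2\}$ is eligible, then $z_1\not\sim z_2$, $\codeg(z_1,z_2)=2$, and $x,y$ are twins.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Lemma~\ref{lem:cn}(b) gives (E1). For (E2), we may assume that $R\sim P=T+p_1+p_2$, that $M=T+q_1+p_2$ and that $M'=T+p_1+q_2$. The label of $PR$ misses $p_1q_1$ or $p_2q_2$; say it misses $p_2q_2$. The move $p_2\to q_2$ takes $P$ to $M'$, $M$ to $Q$, and $R$ to an outer vertex $N'\sim M'$. Let $N\in I(R,M)$ be outer. If $p_2\to q_2$ is available at $N$, let $R'$ be its result. Then $R'$ is adjacent to $N$, $N'$ and $Q$, as required.

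Otherwise $N$ differs from both $R$ and $M$ at $p_2$ or $q_2$. By Lemma~\ref{lem:cn} this forces $d(R,M)=1$. By duality, $R=T+t+p_2$ for a hole $t$ of $P$. The vertex $N$ corresponds to a common neighbor $c\in\{p_2,q_2\}$ of $t$ and $q_1$. The choice $c=q_2$ gives a vertex of $W$. So $t\sim p_2$ and $N=T+t+q_1$, while $N'=T+t+q_2$. Now $R'=T+t+p_1$ is adjacent to $N$, $N'$ and $P$.

(b) The first two claims follow from (E1). Suppose that $x,y$ are not twins, say $v\sim x$ and $v\not\sim y$ with $v\ne y$. By duality assume $v\notin T$. Take
\[P=T+x+y,\quad M=T+x+z_1,\quad M'=T+x+z_2,\quad R=T+v+y,\]
and put $N_i=T+v+z_i$ and $N_0=T+v+x$. The outer part of $I(R,M)$ contains $N_1$ and lies in $\{N_0,N_1\}$. That of $I(R,M')$ contains $N_2$ and lies in $\{N_0,N_2\}$. So (E2) applies, and by symmetry its cycle has $N=N_1$ and $N'\in\{N_0,N_2\}$.

The only outer vertices that can lie in $I(P,N_1)$ are $R$ and $N_0$, and $N_0\not\sim P$. Hence $R'\sim Q$. If $N'=N_2$, then $R'\in I(N_1,N_2)=\{R,N_0\}$, and neither of these is adjacent to $Q$. If $N'=N_0$, then $R'$ is an outer vertex of $I(Q,N_0)$, so it is $N_1$ or $N_2$. Neither is adjacent to $N_1$. Both cases are impossible.
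\end{proof}

If all three matchings were eligible, $G$ would be $C_4$. So either only the opposite matching is eligible, or exactly two matchings are. In the latter case the crossing is \emph{ambiguous}, and its \emph{axis} is the ineligible matching. The difference of the axis is a pair of twins.

\begin{lemma}\label{lem:flip}
A flip $\rho$ at $\{x,y\}$ is an automorphism of $F_k(G)$. It sends the opposite matching of a crossing to that of its image, unless the crossing is ambiguous and its axis has difference $\{x,y\}$.
\end{lemma}
\begin{proof}
The configurations with exactly one of $x,y$ induce two copies of $F_{k-1}(G-x-y)$, joined by the edges between $S+x$ and $S+y$ if $x\sim y$. Outside these copies, $S+x$ and $S+y$ have the same neighbors. So $\rho$ is an automorphism.

Let $U$ be the union of the sides of a crossing, and suppose that $\{x,y\}$ is not a side. Then $G[U\setminus\{x,y\}]$ is connected. Hence the members of $W$ with exactly one of $x,y$ all come from one component of $F_{k-1}(G-x-y)$. On $W$, therefore, $\rho$ agrees with the identity or with the automorphism induced by the transposition $(x\,y)$. Both preserve $d$.

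If $\{x,y\}$ is a side, then $\rho$ fixes $P$, $Q$ and the matching with difference $\{x,y\}$. If it exchanges the other two matchings, both are eligible, because automorphisms preserve eligibility.
\end{proof}

\begin{lemma}\label{lem:omega}
Given a pair in the axis of an ambiguous crossing, with difference $\{x,y\}$, we can compute in polynomial time the set $\Omega$ of all pairs with difference $\{x,y\}$.
\end{lemma}
\begin{proof}
Close the given pair under two rules.
\begin{itemize}
\item[(1)] From $\{X,Y\}$ pass to $\{X',Y'\}$ if $X'\sim X$ and $Y'\sim Y$, the vertex $X'$ is neither equal nor adjacent to $Y$, the vertex $Y'$ is neither equal nor adjacent to $X$, and the two pairs agree in adjacency and in $\mu$.
\item[(2)] From a pair in a matching of a crossing pass to the other pair of that matching.
\end{itemize}
Rule (2) stays in $\Omega$. For rule (1), let $X=S+x$ and $Y=S+y$. Since $x,y$ are twins, any move at $X$ that involves $x$ or $y$ leads to $Y$ or to a neighbor of $Y$, and symmetrically. So $X'=S_1+x$ and $Y'=S_2+y$, where $S_1,S_2$ are neighbors of $S$ in $F_{k-1}(G-x-y)$.

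Suppose that $S_1\ne S_2$. Then $X'\not\sim Y'$, so $x\not\sim y$. Since $\mu(X',Y')=\codeg(x,y)>0$, Lemma~\ref{lem:cn} shows that $S_1\triangle S_2$ consists of two neighbors of $x$, and that $\mu(X',Y')=2$. Thus $S_1\triangle S_2=N(x)$ is the other side $\{z_1,z_2\}$ of the given crossing. As $S_1$ and $S_2$ have the common neighbor $S$, the vertices $z_1,z_2$ have a common neighbor other than $x,y$. This contradicts Lemma~\ref{lem:elig}(b).

Conversely, rule (1) realizes every move of $S$ in $G-x-y$. Rule (2) replaces $S=T+u$ by $T+u'$ for any $u,u'\in N(x)-y$, by way of the crossing $\{T+x+y,\,T+u+u'\}$. So we can make every move in the graph $G^*$ obtained from $G-x-y$ by turning $N(x)-y$ into a clique. Since $G^*$ is connected, all of $\Omega$ is reached.
\end{proof}

A \emph{marking} of $F$ selects one matching in each crossing. A reconstruction \emph{agrees} with it if every selected matching is the opposite one.

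\begin{prop}\label{prop:mark}
We can compute in polynomial time a marking with the following property. For every reconstruction $(G,k,\varphi)$ there is a product of flips $\rho$ such that $(G,k,\rho\circ\varphi)$ agrees with it.
\end{prop}
\begin{proof}
In an unambiguous crossing, select the eligible matching. Then treat the sets $\Omega$ of Lemma~\ref{lem:omega} one at a time. Take the subgraph of $F$ induced by the members of the pairs in $\Omega$, and delete the edges inside these pairs. What remains is two copies of $F_{k-1}(G-x-y)$, and $\Omega$ pairs up their components. In each pair of components, color one red and the other blue. In each ambiguous crossing with axis in $\Omega$, select the eligible matching that joins red to blue.

After composing $\varphi$ with suitable flips at $\{x,y\}$, the red configurations are those containing $x$. The matchings just selected are then opposite. By Lemma~\ref{lem:flip}, these flips change the opposite matching of no other crossing of $F$.
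\end{proof}

Until the end of Section~\ref{sec:two} we fix this marking and assume that $\varphi$ agrees with it. Thus we can recognize the opposite pairs and the mixed $4$-cycles.

\section{Thin Squares}\label{sec:thin}

\begin{lemma}\label{lem:nonthin}
An angle $PAQ$ that lies in no thin square is loose if and only if $\{P,Q\}$ is a crossing or an opposite pair.
\end{lemma}
\begin{proof}
Crossings and opposite pairs have $d=2$. Conversely, if the angle is loose, its parallelogram is not thin, so one of its diagonals is a crossing.
\end{proof}

It remains to find the types of the thin squares.

\subsection{Cubes and collisions}

Two disjoint thin squares $X_1X_2X_3X_4$ and $Y_1Y_2Y_3Y_4$ \emph{form a cube} if $X_i\sim Y_i$ for all $i$ and none of the four lateral $4$-cycles $X_iX_{i+1}Y_{i+1}Y_i$ is mixed. This relation generates an equivalence, whose classes we call \emph{cube classes}. Sliding a tight thin square keeps it in its class.

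\begin{lemma}\label{lem:cube}
All the squares in a cube class have the same type.
\end{lemma}
\begin{proof}
Suppose that two squares form a cube and that the first is tight. By duality, $X_i=S+c_i$. If some $Y_i$ contains $S$, the lateral cycles at $X_i$ have token angles there, so they are token rings. Then $Y_{i+1}$ contains $S$ too. Going around, every $Y_i$ contains $S$, and the second square is tight.

Otherwise $X_1Y_1$ is a move $s\to t$ with $s\in S$. If $t\notin\{c_2,c_4\}$, both lateral cycles at $X_1$ are parallelograms. Then the angle at $Y_1$ has the same labels as the angle at $X_1$, and it is tight. If, say, $t=c_2$, the lateral cycle on $X_1X_4$ is a parallelogram. So $X_4Y_4$ is the move $s\to c_2$, and the previous argument applies at $X_4$.
\end{proof}

Let $ZX\bar ZY$ be a thin square. A \emph{collision} at its corner $Z$ consists of two further thin squares $XZZ'X'$ and $YZZ'Y'$, the \emph{wings}, such that $X'Z'Y'$ is a tight angle lying in no thin square. This angle is the \emph{tip}. By Lemma~\ref{lem:nonthin} we can recognize collisions.

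\begin{lemma}\label{lem:tightcol}
Consider the token ring around a thin cycle $abcd$, with remaining tokens $S$. If $v\in S$ is adjacent to $a$, then the move $v\to a$ at $Z=S+c$ gives a collision. Both wings are loose, and the tip is a token angle.
\end{lemma}
\begin{proof}
Since $\codeg(a,c)=2$, the vertex $c$ has no neighbor in $\{v,a\}$. So the parallelograms on $\{cb,va\}$ and $\{cd,va\}$ are thin. With $T=S-v$, the tip has center $T+a+c$ and ends $T+a+b$ and $T+a+d$. The two common neighbors of its ends form the crossing $\{T+a+c,\,T+b+d\}$, so it lies in no thin square.
\end{proof}

We say that a thin square satisfies (B) if we can assign to some of its corners $X$ a neighbor $\beta(X)$ so that the following hold.
\begin{itemize}
\item[(B1)] For every collision, possibly after exchanging the names of the wings, $\beta(X)=X'$, and some crossing containing $Y$ has $\bar Z$ as a common neighbor and $\{Y',\beta(Y)\}$ as an opposite pair.
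\item[(B2)] If $\beta$ is defined at all four corners, then each $\beta(X)$ is adjacent to a corner other than $X$.
\end{itemize}
There are at most $(|F|+1)^4$ assignments, so (B) can be tested in polynomial time.

\begin{lemma}\label{lem:loosecol}
Every loose thin square satisfies (B). In each of its collisions exactly one wing is tight, and if that wing is a token ring then the tip is a hole angle.
\end{lemma}
\begin{proof}
Let $e,f$ be the labels of the square, and call an edge of $G$ between $e$ and $f$ a \emph{bridge}. Each bridge gives a move at exactly two opposite corners. No two bridges are disjoint, so each corner has at most one such move. Let $\beta$ be its result. If $\beta$ is defined at all four corners, there are two bridges, and they form a triangle with $e$ or $f$. This gives (B2).

Consider a collision at $Z=T+p_1+p_2$, with $X=T+q_1+p_2$ and $Y=T+p_1+q_2$. If both wings were loose, the tip would have labels $e,f$ and would be loose. So, by symmetry and duality, the wing at $X$ is a token ring around a cycle $p_1q_1wy$. That is, $Z'=T+y+p_2$ and $X'=T+w+p_2$.

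If $y=q_2$, the wing at $Y$ is a hole ring, and $Z'Y'$ is a move $u\to p_1$ with $u\in T$. Its label is disjoint from the label $q_2w$ of $Z'X'$, although the tip is tight. Hence $y\ne q_2$. The wing at $Y$ is then loose, and $Y'=T+y+q_2$. The tip consists of the moves $y\to w$ and $p_2\to q_2$. As it is tight, $w=q_2$ and it is a hole angle.

Thus $q_1q_2$ is a bridge, $\beta(X)=T+q_2+p_2=X'$, and $\beta(Y)=T+p_1+q_1$. The pair $\{Y,\,T+q_1+y\}$ is a crossing. Its common neighbors include $\bar Z=T+q_1+q_2$ and the opposite pair $\{Y',\beta(Y)\}$. This is (B1).
\end{proof}

\subsection{At least three tokens}

The next lemma is where a third token makes a difference.

\begin{lemma}\label{lem:third}
Suppose that the token ring around a thin cycle $C$, with remaining tokens $S$, satisfies (B). Suppose that $v\in S$ has a neighbor in $C$. Then
\begin{itemize}
\item[(a)] $v$ is adjacent to a vertex $w\notin C$ that has a neighbor in $C$;
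\item[(b)] no other token of $S$ has a neighbor in $C$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $C=abcd$ with $v\sim a$. Apply (B1) to the collision of Lemma~\ref{lem:tightcol}. After naming $b$ and $d$ suitably, $X=S+b$, $Y=S+d$ and $\bar Z=S+a$. The crossing in (B1) uses the moves $d\to a$ and $v\to a$ at $Y$. So its sides are $\{v,d\}$ and $\{a,w\}$, for some hole $w$ of $Y$. The move opposite to $v\to a$ is $d\to w$. Therefore
\begin{equation}\label{eq:beta}
\beta(S+b)=S-v+a+b,\qquad \beta(S+d)=S+w.
\end{equation}
The vertex $w$ is adjacent to $v$ and $d$. It is not in $C$, because $b\not\sim d$ and $c\not\sim v$. This proves (a).

By \eqref{eq:beta}, $v$ is the only token of $S$ missing from one of $\beta(S+b),\beta(S+d)$. The same reasoning applies to every edge between $S$ and $C$. Hence, for each diagonal of $C$, at most one token of $S$ has a neighbor in that diagonal.

Suppose that a second token $v'\in S$ has a neighbor in $C$. That neighbor is $b$ or $d$, so $\beta$ is also defined at $S+a$ and $S+c$. By (B2), $S-v+a+b$ is adjacent to a corner other than $S+b$. This corner can only be $S+a$, so $v\sim b$. Now both $v$ and $v'$ have neighbors in $\{b,d\}$, a contradiction.
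\end{proof}

\begin{prop}\label{prop:thin}
Let $3\le k\le n-3$. A thin square is loose if and only if every square in its cube class satisfies (B). Hence the types of all angles can be computed in polynomial time.
\end{prop}
\begin{proof}
A loose square has this property by Lemmas~\ref{lem:cube} and~\ref{lem:loosecol}. Suppose that a tight square has it. By duality it is a token ring around a cycle $C$, with a set $S$ of $k-1\ge2$ remaining tokens. Lemma~\ref{lem:third} applies after any sliding.

If $S$ meets two components of $G-C$, slide a token in each of them next to $C$. This contradicts (b). Otherwise $S$ lies in one component. Slide a token to a vertex $v$ with a neighbor in $C$, and take $w$ as in (a). Since $w$ is in the same component, we can slide until both $v$ and $w$ are occupied. Again this contradicts (b).
\end{proof}

\section{Reconstructing $G$}\label{sec:rec}

In this section we suppose that the types of all angles are known. We want to decide which edges of $F$ have equal labels.

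\emph{Parallelism} is the equivalence relation on $E(F)$ generated by the opposite edges of parallelograms; it plays the role of the ladder classes of~\cite{FT}. Parallel edges have the same label. Two parallel classes are \emph{loose} (respectively \emph{tight}) with each other if an edge of one and an edge of the other form a loose (respectively tight) angle.

A \emph{hexagon} is a $6$-cycle of $F$ with six tight angles. A \emph{witness} for it is a parallel class that is loose with the classes of three consecutive edges of the hexagon, and tight with the class of some edge of the hexagon.

\begin{lemma}\label{lem:hex}
A hexagon has no witness if and only if its opposite edges have equal labels.
\end{lemma}
\begin{proof}
If opposite edges have equal labels, any three consecutive edges carry all the labels, and no witness exists. For the converse let the hexagon be $X_1\cdots X_6$.

Suppose that token and hole angles alternate. Starting at a suitable vertex, the moves are
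\[u_1\to a,\quad a\to u_2,\quad u_3\to a,\quad a\to u_4,\quad u_5\to a,\quad a\to u_6,\]
with $u_i\neq u_{i+1}$ cyclically. As the walk closes, the multisets $\{u_1,u_3,u_5\}$ and $\{u_2,u_4,u_6\}$ coincide. Hence $u_i=u_{i+3}$.

Otherwise, by duality, two consecutive angles are token angles, say $X_i=S+v_i$ for $1\le i\le4$. Each of $X_5,X_6$ has $d=1$ with three of these configurations, which forces it to contain $S$. So the hexagon is a token ring around a cycle $v_1\cdots v_6$. Sliding preserves the parallel classes of its edges, so we may assume that some $s\in S$ is adjacent to the cycle, say to $v_1$. The moves $s\to v_1$ at $X_2,\dots,X_6$ are parallel. They are loose with $X_2X_3$, $X_3X_4$ and $X_4X_5$, and the first is tight with $X_2X_1$. Their class is a witness.
\end{proof}

\begin{lemma}\label{lem:labels}
Having equal labels is the equivalence relation on $E(F)$ generated by the following pairs:
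\begin{itemize}
\item[(1)] two parallel edges;
\item[(2)] for a parallelogram $PAQB$ with $\mu(P,Q)=2$, an edge at $P$ that is tight with both $PA$ and $PB$, and an edge at $Q$ that is tight with both $QA$ and $QB$;
\item[(3)] two opposite edges of a hexagon without a witness.
\end{itemize}
\end{lemma}
\begin{proof}
In (2), let $PA$ and $PB$ be the moves $p_1\to q_1$ and $p_2\to q_2$. Each of the two edges has label $p_1q_2$ or $p_2q_1$. As $\mu(P,Q)=2$, only one of these is an edge of $G$. So all three kinds of pairs have equal labels.

Conversely, the edges with label $ab$ join $S+a$ to $S+b$, where $S$ ranges over $F_{k-1}(G-a-b)$. Turning the remaining neighbors of $a$ and $b$ into a clique makes $G-a-b$ connected. Thus it suffices to relate $S=T+u$ to $S=T+v$ when $u\sim v$, or when both $u$ and $v$ have a neighbor in $\{a,b\}$.

If $u\sim v$, use (1). If $u\not\sim v$, $u\sim a$ and $v\sim b$, use (2) with $P=T+u+b$ and $Q=T+a+v$. Up to symmetry, the remaining case is that $u$ and $v$ are both adjacent to $a$. Then use (3) with the hexagon obtained by adding $T$ to
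\[\{a,b\},\ \{u,b\},\ \{u,a\},\ \{u,v\},\ \{a,v\},\ \{b,v\}.\qedhere\]
\end{proof}

\begin{prop}\label{prop:rec}
From $F$ and the types of its angles we can compute a reconstruction in polynomial time. If $(G,k,\varphi)$ and $(H,l,\psi)$ give every angle the same type, then $\psi=\iota(f)\circ\varphi$ or $\psi=\cc\circ\iota(f)\circ\varphi$ for some $f\in\iso(G,H)$.
\end{prop}
\begin{proof}
Lemma~\ref{lem:labels} partitions $E(F)$ by labels, using only the types. Two labels are incident in $G$ exactly when they occur in a tight angle. This gives the line graph of $G$. By Whitney's theorem we obtain $G$ and the label of every edge of $F$, uniquely up to an isomorphism of $G$.

Fix $A_0\in V(F)$. For any $A$, the set $\varphi(A)\triangle\varphi(A_0)$ is the symmetric difference of the labels on a path from $A_0$ to $A$. For each $uv\in E(G)$, choose an end $A$ of an edge labeled $uv$. Exactly one of $u,v$ lies in $\varphi(A)$, so we learn whether $\varphi(A_0)$ separates $u$ from $v$. Since $G$ is connected, this determines $\varphi(A_0)$, and hence $\varphi$, up to complementation.
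\end{proof}

The next result was known for graphs with no induced $C_4$ or diamond~\cite{FT}, and for $k=2$~\cite{LH}.

\begin{prop}\label{prop:prime}
If $(G,k)$ is proper, then $F_k(G)$ is prime.
\end{prop}
\begin{proof}
If $n=4$, then $F_2(G)$ has six vertices and $2\|G\|$ edges. The connected composite graphs on six vertices have seven or nine edges.

Let $n\ge5$, and suppose that $F_k(G)$ is a Cartesian product of two nontrivial graphs. Color each edge by its factor. Opposite edges of a $4$-cycle have the same color, and every angle with two colors lies in a thin square. Suppose that a tight angle has two colors. By duality its thin square is a token ring. Slide this ring until Lemma~\ref{lem:tightcol} gives a collision. The tip still has two colors, but it lies in no thin square, a contradiction.

So tight angles are monochromatic, and parallel edges have equal colors. The edges in each pair of Lemma~\ref{lem:labels} are joined by a chain of these two relations. Thus the color of an edge depends only on its label, and incident labels have equal colors. As $G$ is connected, only one color occurs, a contradiction.
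\end{proof}

\section{Two Tokens}\label{sec:two}

By duality, the remaining case is $k=2$. Here $G$ is already known to be determined by $F$~\cite{LH}. We give a polynomial time procedure, which also reproves that fact.

There are now no hole rings of length four, so hole angles lie in no thin square. Moreover, \emph{a thin square with a collision is tight if and only if the tip is a token angle.} For a loose square this is Lemma~\ref{lem:loosecol}. For a tight square, either $ZZ'$ moves the token on the cycle and both wings are token rings, or it moves the other token and both wings are parallelograms. In both cases the tip is a token angle.

A thin cycle $C=abcd$ has one crossing, $\{P,Q\}=\{\{a,c\},\{b,d\}\}$. We recognize such crossings because their common neighbors are pairwise nonadjacent and have pairwise $\mu=2$. The \emph{angles of $C$} are the tight angles with center $P$ or $Q$ and ends in $I(P,Q)$. A non-opposite matching gives token angles at one of $P,Q$ and hole angles at the other, and the two such matchings behave in opposite ways. Hence one bit tells which angles of $C$ are token angles. We say that $C$ is \emph{settled} once this bit is known.

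We also keep a set of angles \emph{certified} to be tight. Initially these are the tight angles in no thin square. We apply the following rules as long as they give something new.
\begin{itemize}
\item[(R1)] Consider a collision of a thin square whose tip is an angle of $C$. If $C$ is settled and the tip is a token angle, certify the angles of all squares in the cube class. If the square has a certified angle, then the tip is a token angle, and $C$ is settled.
\item[(R2)] Let $MAM'$ be an angle of $C$. If a third move at $A$ forms certified angles with both $AM$ and $AM'$, then $MAM'$ is a token angle, and $C$ is settled.
\end{itemize}
Rule (R2) is valid because three pairwise tight moves at $A$ share a vertex, and a hole takes part in at most two moves.

When the rules have been exhausted, define a relation on the neighbors of each vertex $a$. Write $b\equiv_a d$ if $b=d$ or the path $bad$ lies on no unsettled thin cycle. If $b\equiv_a d$ and $b\ne d$, every angle made of moves $a\to b$ and $a\to d$ is certified. Indeed, if it lies in a thin square, slide that square to get the collision of Lemma~\ref{lem:tightcol}, and use (R1). It follows that $\equiv_a$ is an equivalence relation: if $b\equiv_a v\equiv_a d$ and $abcd$ is a thin cycle, then (R2) at $\{a,c\}$ settles it.

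\begin{lemma}\label{lem:spread}
If some relation $\equiv_a$ has only one class, then all tight angles are certified. This happens whenever some edge of $G$ lies on no induced $4$-cycle.
\end{lemma}
\begin{proof}
If an edge $av$ lies on no unsettled thin cycle, then $\equiv_a$ has one class. If $\equiv_a$ has one class, then no edge at $a$ lies on an unsettled thin cycle. By connectivity, this property spreads to all of $G$.
\end{proof}

Let $\mathcal E$ be the union of the independent sets of the form $I(P,Q)$, where $\{P,Q\}$ is a crossing. Viewed as $2$-subsets of $V(G)$, its members are exactly the edges that lie on induced $4$-cycles. Since $|F|=\binom n2$ and $\|F\|=(n-2)\|G\|$, we can tell from $F$ whether $\mathcal E=E(G)$. If it is not, Lemma~\ref{lem:spread} gives the types of all angles.

\begin{prop}\label{prop:two}
If $k=2$ and $\mathcal E=E(G)$, then the marked graph $F$ determines the line graph of $G$, and a reconstruction can be computed in polynomial time.
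\end{prop}
\begin{proof}
Incident edges $uv$ and $vw$ are the ends of a hole angle with center $\{u,w\}$. So two members of $\mathcal E$ are incident exactly when they are the ends of a tight angle in no thin square. This gives the line graph. By Whitney's theorem we may assume that $G$ is known, and that $\varphi$ is known on $\mathcal E$.

To extend $\varphi$ we use distance vectors, an idea taken from~\cite{LH}. Put $D_u(t)=\operatorname{dist}_G(u,t)$. The distance in $F$ from $\{u,v\}$ to the set of edges incident with $t$ is $D_u(t)+D_v(t)-1$. Indeed, this number vanishes exactly on that set, changes by at most one in a move, and can be decreased whenever it is positive. Hence the vector $D_u+D_v$ of each configuration is known. We add two rules.
\begin{itemize}
\item[(R3)] Settle each thin cycle $abcd$ with $D_a+D_c\ne D_b+D_d$. These vectors tell us which configuration is $\{a,c\}$.
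\item[(R4)] Let $\{P_1,Q_1\}$ and $\{P_2,Q_2\}$ be the crossings of two distinct thin cycles, and let $A$ be adjacent to all four configurations. If $P_1AP_2$ is certified, certify $Q_1AQ_2$.
\end{itemize}
To justify (R4), note that $AP_i$ and $AQ_i$ move different tokens, each to a nonneighbor of the other token. So $P_1AP_2$ is tight only if it is a token angle, and then so is $Q_1AQ_2$.

Exhaust (R1)--(R4). Fix a vertex $a$, and let $b_1,\dots,b_r$ represent the classes of $\equiv_a$. We claim that $2^r\le n$.

A \emph{frame} at $u$ is a list of $r$ pairwise inequivalent neighbors $u_1,\dots,u_r$; its vectors are $D_{u_i}-D_u$. For $j\ne1$, let $uu_1c_ju_j$ be the unsettled thin cycle through $u_1uu_j$. We show that $u,c_2,\dots,c_r$ is a frame at $u_1$. Clearly $u\not\equiv_{u_1}c_j$. The $c_j$ are distinct because $\codeg(u,c_j)=2$. If $c_i\equiv_{u_1}c_j$ with $i\ne j$, then (R4) at $\{u,u_1\}$ certifies the angle made of $u\to u_i$ and $u\to u_j$. Since $u_1\sim u$, Lemma~\ref{lem:tightcol} and (R1) then settle the thin cycle through $u_iuu_j$, a contradiction.

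By (R3), the new frame has the same vectors as the old one, except that the first changes sign. The same holds for any index in place of $1$. Put $e_i=D_{b_i}-D_a$. Taking such steps from $a$, we find for each $J\subseteq\{1,\dots,r\}$ a vertex whose distance vector is $D_a+\sum_{j\in J}e_j$. These vectors are distinct, since $e_i(a)-e_i(b_j)$ equals $2$ for $i=j$ and $0$ otherwise. This proves the claim.

Now try all $2^{r-1}\le n$ ways of settling the thin cycles through $b_1ab_j$, for $2\le j\le r$. For the correct choice $\equiv_a$ has one class, so Lemma~\ref{lem:spread} and Proposition~\ref{prop:rec} yield a reconstruction. Any proposed reconstruction can be checked in polynomial time.
\end{proof}

\section{Uniqueness of the Reconstruction}\label{sec:proofs}

\begin{proof}[Proof of Theorems~\ref{thm:alg} and~\ref{thm:iso}]
For a proper pair, $|F_k(G)|=6$ if $n=4$, and $|F_k(G)|\ge10$ otherwise. The six connected graphs of order four have nonisomorphic $2$-token graphs. These are $C_6$, a $4$-cycle with two pendant edges, $K_{2,4}$, and graphs containing triangles with $8$, $10$ and $12$ edges. So assume $|F|\ge10$.

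The algorithm computes the crossings and the marking. It then runs both the procedure of Propositions~\ref{prop:thin} and~\ref{prop:rec} and that of Section~\ref{sec:two}, stopping any run that exceeds its time bound, and checks the outputs. At least one output is a reconstruction.

Let $(G,k,\varphi)$ and $(H,l,\psi)$ be reconstructions. After composing with flips and complementation, we may assume that both agree with the marking, that $k\le|G|/2$, and that $l\le|H|/2$. They then have the same cube classes and collisions, and (B) means the same for both.

Suppose that $k\ge3$; the case $l\ge3$ is symmetric. If a thin square is loose for $\psi$, its whole class satisfies (B), so it is loose for $\varphi$ by Proposition~\ref{prop:thin}. Suppose that a thin square is tight for $\psi$ and loose for $\varphi$. By sliding and Lemma~\ref{lem:tightcol}, some square of its class has a collision whose wings are both loose for $\psi$. They are then both loose for $\varphi$, contrary to Lemma~\ref{lem:loosecol}. So all angles have the same types for $\varphi$ and $\psi$.

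Suppose that $k=l=2$. Then $|G|=|H|$ and $\|G\|=\|H\|$. If $|\mathcal E|<\|G\|$, rules (R1) and (R2) compute the types for both reconstructions, so the types again coincide. If $|\mathcal E|=\|G\|$, then $G$ and $H$ have the same line graph by Proposition~\ref{prop:two}, and $G\simeq H$.

When the types coincide, Proposition~\ref{prop:rec} applies. So $G\simeq H$ in every case, and counting the vertices of $F$ gives $l\in\{k,|G|-k\}$. Under the hypotheses of Theorem~\ref{thm:iso} the types always coincide. Conjugating a flip by $\iota(f)$ or $\cc$ gives a flip, so all the flips used can be collected on the side of $G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:aut}]
A flip at twins that are not a cut is induced by a transposition. We recall why the remaining flips commute; see also~\cite{cuts}. Let $\{x,y\}$ be a twin cut. Each component of $G-x-y$ contains a neighbor of $x$, so a further twin of $x$ would connect that graph. Thus twin cuts are disjoint. If a twin cut $\{x',y'\}$ met two components of $G-x-y$, then $N(x')=N(y')=\{x,y\}$. As $\{x',y'\}$ is a cut, $G$ would be $C_4$.

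Hence flips at other twin cuts change neither the tokens on $\{x,y\}$ nor the number of tokens in any component of $G-x-y$. It follows that the flips at twin cuts commute and generate a group $\mathcal N$ of order $\prod2^{c_{xy}}$.

Let $\mathcal I$ be the group of automorphisms of the form $\iota(f)$ or $\cc\circ\iota(f)$. It has order $\varepsilon|\aut(G)|$ by~\cite[Section~2]{FT}, and it preserves $d$. Suppose that $\rho\in\mathcal N$ flips some but not all components at $\{x,y\}$. Since the graph $G^*$ of Lemma~\ref{lem:omega} is connected, there are sets $T+u$ and $T+u'$, with $u,u'\in N(x)-y$, of which exactly one lies in a flipped component. Then $\rho$ sends $T+u+x$ and $T+u'+x$ to a pair with $d\ge2$, so $\rho\notin\mathcal I$. Flipping all components at $\{x,y\}$ gives $\iota((x\,y))$. Thus $|\mathcal I\cap\mathcal N|=2^t$, where $t$ is the number of twin cuts.

By Theorem~\ref{thm:iso}, $\aut(F_k(G))=\mathcal I\mathcal N$, and the formula follows. Finally, $c_{xy}\ge2$ for every twin cut.
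\end{proof}

\section{Disconnected Graphs}\label{sec:disc}

As in~\cite{FT,LH}, we pass to disconnected graphs through Cartesian factorization. A component of $G$ may itself be a product or a token graph, so we use an invariant that is additive over the components of $G$.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Counting vertices gives $|G|=|H|=n$. Since $F_1(G)\simeq F_{n-1}(G)\simeq G$, we may assume $2\le k\le n-2$.

For a prime $Y$ and a connected graph $K$, let $m_Y(K)$ be the multiplicity of $Y$ in the factorization of $K$. For any graph $F$, define the isomorphism invariant
\[w_Y(F)=\sum_{K\text{ component of }F}|K|\,m_Y(K).\]
The component of $F_k(G)$ containing $A$ is the product of the graphs $F_{|A\cap V(X)|}(X)$ over the components $X$ of $G$. Here $F_0(X)=F_{|X|}(X)=K_1$. Summing over $A$ gives
\begin{equation}\label{eq:w}
w_Y(F_k(G))=\sum_{X\text{ component of }G}c_Y(X),\qquad
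c_Y(X)=\sum_j\binom{|X|}{j}\binom{n-|X|}{k-j}m_Y(F_j(X)).
\end{equation}
The same formula holds for $H$, with the same function $c_Y$.

Suppose that $G\not\simeq H$. Among the connected graphs that occur a different number of times as components of $G$ and of $H$, let $X$ have maximum order. Since $|G|=|H|$, we have $|X|\ge2$. Put $j=\min\{k,|X|-2\}$ if $|X|\ge4$, and $j=|X|-1$ otherwise. In both cases $0\le k-j\le n-|X|$.

Let $Y=F_j(X)$. If $|X|\ge4$, then $Y$ is prime by Proposition~\ref{prop:prime}, and $|Y|>|X|$. If $|X|\le3$, then $Y\simeq X$, which is prime. In both cases $c_Y(X)>0$.

Now let $X'$ be connected with $|X'|\le|X|$ and $c_Y(X')>0$. Then $Y$ is a factor of some $F_i(X')$ with $0<i<|X'|$. If $(X',i)$ is proper, then $|X|\ge4$ and $Y\simeq F_i(X')$ by Proposition~\ref{prop:prime}, so $X'\simeq X$ by Theorem~\ref{thm:alg}. Otherwise $Y$ is a factor of $X'$, and $|Y|\le|X'|\le|X|$. This forces $|X|\le3$ and $X'\simeq Y\simeq X$.

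Subtract the expressions \eqref{eq:w} for $G$ and $H$. Components larger than $X$ cancel, and components of order at most $|X|$ contribute nothing unless they are isomorphic to $X$. The difference is therefore a nonzero multiple of $c_Y(X)$. This contradicts $F_k(G)\simeq F_k(H)$.
\end{proof}

Here it matters that both sides have the same number of tokens: Trujillo-Negrete found nonisomorphic disconnected graphs with $F_3(G)\simeq F_2(H)$; see~\cite[Section~7]{FT}. We finish by showing why the algorithm of Theorem~\ref{thm:alg} is stated for connected graphs.

\begin{prop}\label{prop:GI}
Suppose that, given a graph $F$ isomorphic to the $2$-token graph of some disconnected graph, one can compute in polynomial time a graph $H$ and an isomorphism from $F$ to $F_2(H)$. Then Graph Isomorphism is in P.
\end{prop}
\begin{proof}
It suffices to compare connected graphs $X,X'$ of the same order $m\ge4$. Let $F=F_2(X)\sqcup X'$. If $X\simeq X'$, then $F\simeq F_2(X\sqcup K_1)$. Conversely, suppose that $F\simeq F_2(H)$. Since $F$ has exactly two components, $H=H_0\sqcup K_1$ with $H_0$ connected and of order $m$. Comparing the orders of the components gives $X'\simeq H_0$ and $F_2(X)\simeq F_2(H_0)$. By Theorem~\ref{thm:all}, $X\simeq X'$. So we can decide whether $X\simeq X'$ by running the algorithm for its allotted time and checking its output.
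\end{proof}

We do not know whether, for disconnected $G$ and given $k$, a graph isomorphic to $G$ can be found in polynomial time when no explicit isomorphism is required.

\end{document}
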